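# The Bukovský–Dehornoy phenomenon without skeletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs showed that the strong Příkrý property gives one inclusion of the Bukovský–Dehornoy equation. We prove the other inclusion whenever the antichain ultrapowers are finite iterations of normal measures that concentrate on pairwise disjoint sets. It follows that the equation holds for every generalized Příkrý forcing, which answers a question of Fuchs. For Magidor forcing over an arbitrary set of measurable cardinals, we show that the disjointness condition is also necessary. Under the Ultrapower Axiom, the strong Příkrý property implies the equation for all well-founded Boolean ultrapowers if and only if the measurable cardinals are stationary in no regular cardinal.

## 1. Introduction

### Setting

Let $\mathbb P$ be a separative poset with greatest element $1$, let $\mathbb B$ be its Boolean completion, and let $U$ be a countably complete ultrafilter on $\mathbb B$. The model $V^{\mathbb B}/U$ is then well-founded, and it is a generic extension of the Boolean ultrapower $\check V_U$ [HS]. We identify well-founded models with their transitive collapses.

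For a maximal antichain $A$, put $U_A=\{Z\subseteq A:\bigvee Z\in U\}$ and $M_A=\mathrm{Ult}(V,U_A)$. The *Bukovský–Dehornoy phenomenon* is the equation
$$V^{\mathbb B}/U=\bigcap_{A\subseteq\mathbb P}M_A. \tag{BD}$$
Its *Boolean form* takes the intersection over all maximal antichains of $\mathbb B$.

We write $\forall^W i$ for "for $W$-almost every $i$", and $\lim_W u_i=\{b:\forall^W i\ b\in u_i\}$.

The *strong Příkrý property* [F2] asks for a reflexive relation ${\le_1}\subseteq{\le}$, called direct extension, such that:

- every statement is decided by a direct extension of any given condition;
- the direct extensions of each condition are directed;
- $q\le_1p$ and $q\le q'\le p$ imply $q'\le_1p$;
- maximal antichains are captured.

The first two clauses make $G_p=\{b:\exists q\le_1p\ (q\le b)\}$ an ultrafilter containing $p$. The *canonical ultrafilter* is $U=G_1$. Capturing means that for every maximal antichain $A\subseteq\mathbb P$ and all $f(a)\le a$ in $\mathbb B$, we have $\bigvee_a f(a)\in U$ iff $\forall^{U_A}a\ f(a)\in G_a$. These $f$ are exactly the maps $a\mapsto a\wedge b$, so capturing says
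$$U=\lim\nolimits_{U_A}G_a\quad\text{for every maximal antichain }A\subseteq\mathbb P. \tag{1}$$

### Previous results

Bukovský [B] and Dehornoy [D1] proved the intersection theorem for Příkrý forcing, and Dehornoy [D2] proved a version for Magidor forcing. Hamkins and Seabold asked how generally it holds for Boolean ultrapowers [HS, Question 85]. Fuchs and Hamkins [FH] found a sufficient condition, the existence of a *simple skeleton*, which includes a smallness requirement.

Fuchs [F2] proved that the strong Příkrý property gives the inclusion $\subseteq$ in (BD). He obtained equality for Příkrý forcing, for Magidor forcing, and for the *short* generalized Příkrý forcings, those whose length is below their least measurable cardinal. He noted that the other generalized Příkrý forcings have no skeleton, and left (BD) open for them.

Hayut [H] proved a variant of the intersection theorem for Magidor and Radin forcing at a single cardinal with $o(\kappa)<\kappa^+$, and showed that it fails for $o(\kappa)=\kappa^+$.

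### New results

A set $\mathcal F$ of normal measures is *separated* if there are pairwise disjoint sets $Y_\mu\in\mu$, for $\mu\in\mathcal F$. An *$\mathcal F$-iteration* is an ultrafilter $W$ of the form
$$Z\in W\iff\forall^{\mu_\emptyset}\xi_0\ \forall^{\mu_{\{\xi_0\}}}\xi_1\cdots\forall^{\mu_{\{\xi_0,\dots,\xi_{n-2}\}}}\xi_{n-1}\ \ \{\xi_0,\dots,\xi_{n-1}\}\in Z, \tag{2}$$
where each $\mu_t\in\mathcal F$ lives on a cardinal above all elements of $t$.

**Theorem A.** *Suppose $\mathbb P$ has the strong Příkrý property and its canonical ultrafilter $U$ is countably complete. Suppose there is a separated set $\mathcal F$ of normal measures such that $U_A$ is isomorphic to an $\mathcal F$-iteration for every maximal antichain $A\subseteq\mathbb P$. Then (BD) holds.*

There is no bound on the size of $\mathcal F$.

**Theorem B.** *Every generalized Příkrý forcing, of any length, satisfies (BD) and its Boolean form.*

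This answers Fuchs's question and shows that a simple skeleton is not necessary for (BD).

In Section 4 we define a forcing $\mathbb P(\vec\mu,D)$ from a coherent sequence $\langle\mu(\kappa,\beta):\beta<o(\kappa)\rangle$ and an arbitrary set $D$ of cardinals of positive order. For $D=\{\kappa\}$ it is Magidor forcing. For discrete $D$ with $o=1$ on $D$ it is a generalized Příkrý forcing.

**Theorem C.** *The separative quotient of $\mathbb P(\vec\mu,D)$ has the strong Příkrý property, with countably complete canonical ultrafilter. The following are equivalent.*

1. *(BD) holds.*
2. *The set $\{\mu(\kappa,\beta):\kappa\in D,\ \beta<o(\kappa)\}$ is separated.*
3. *$D\cap\theta$ is nonstationary in every regular uncountable $\theta$, and $o(\kappa)<\kappa^+$ for all $\kappa\in D$.*

The case $D=\{\kappa\}$, $o(\kappa)\le\kappa^+$ is the Boolean ultrapower counterpart of Hayut's results, and I do not claim that threshold as new. The stationarity obstruction occurs far below it, and is optimal under Goldberg's Ultrapower Axiom (UA).

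**Theorem D.**

(a) *If the measurable cardinals are stationary in some regular uncountable cardinal, then there is a poset with the strong Příkrý property and countably complete canonical ultrafilter for which both (BD) and its Boolean form fail.*

(b) *If there is no such cardinal and UA holds, then every poset with the strong Příkrý property and countably complete canonical ultrafilter satisfies (BD).*

Beyond standard facts about forcing and ultrapowers, the proofs use only two theorems of Goldberg, and these only in D(b). I do not know whether UA can be omitted there.

## 2. Approaches and uniform representations

All ultrafilters used as index ultrafilters are countably complete, and indexed families need only be defined almost everywhere (a.e.). Write $M_W=\mathrm{Ult}(V,W)$. The symbols $[f]_W$ and $[\tau]_u$ denote elements of the transitive collapses. A normal measure $\mu$ lives on the cardinal $\kappa_\mu$, and $t+\xi$ abbreviates $t\cup\{\xi\}$.

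For uniformly definable transitive classes $Q_i$, let
$$\prod\nolimits_WQ_i=\{[f]_W:\forall^Wi\ f(i)\in Q_i\}.$$
This is a transitive subclass of $M_W$. If ultrafilters $W_i$ concentrate on pairwise disjoint sets and $W'=\lim_WW_i$, the usual formula for sums gives
$$[F]_{W'}=[\,i\mapsto[F]_{W_i}]_W,\qquad M_{W'}=\prod\nolimits_WM_{W_i}. \tag{3}$$

A *point* is a countably complete ultrafilter on $\mathbb B$. A *$W$-approach* to a point $u$ is a family of points $(u_i)$ such that $u=\lim_Wu_i$ and there are pairwise disjoint *witnesses* $b_i\in u_i$. Let $N(u)$ be the intersection of all $M_W$ such that $u$ has a $W$-approach.

Approaches compose. Suppose that in addition each $u_i$ has a $W_i$-approach, with pairwise disjoint index sets. Then their union is a $\lim_WW_i$-approach to $u$, as one sees by meeting the witnesses of the $i$-th approach with $b_i$.

**Lemma 1.** *Let $(u_i)$ be a $W$-approach to $u$, with witnesses $b_i$.*

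(a) *$[\tau]_u=[\,i\mapsto[\tau]_{u_i}]_W$ for every name $\tau$, and $V^{\mathbb B}/u=\prod_WV^{\mathbb B}/u_i$. In particular, $V^{\mathbb B}/u\subseteq N(u)$.*

(b) *If each member of a maximal antichain $A$ is below some $b_i$ or disjoint from all of them, then $u_A=\lim_W(u_i)_A$ and $M_{u_A}=\prod_WM_{(u_i)_A}\subseteq M_W$.*

(c) *If $v_i\ni b_i$ are ultrafilters with $\lim_Wv_i=u$, then $v_i=u_i$ a.e.*

(d) *If $W$ is a normal measure, every $W$-approach to $u$ agrees with $(u_i)$ a.e.*

*Proof.* (a) Since $u=\lim_Wu_i$, the map $[\tau]_u\mapsto[\,i\mapsto[\tau]_{u_i}]_W$ preserves and reflects equality and membership. By mixing names along the $b_i$, it is onto $\prod_WV^{\mathbb B}/u_i$. An isomorphism of transitive classes is the identity.

(b) The first equation is immediate. The ultrafilters $(u_i)_A$ concentrate on the disjoint sets $\{a\in A:a\le b_i\}$, so (3) applies.

(c) Otherwise choose $c_i\le b_i$ in $u_i\setminus v_i$ for almost every $i$. Then $\bigvee_ic_i$ belongs to $\lim_Wu_i$ but not to $\lim_Wv_i$.

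(d) Let $W$ be normal on $\kappa$, and let $(v_\xi)$ be a second approach, with witnesses $b'_\xi$. Take names $\tau,\tau'$ for ordinals with $b_\xi\le\|\tau=\xi\|$ and $b'_\xi\le\|\tau'=\xi\|$.

Suppose $\|\tau<\tau'\|\in u$. Then $\|\tau<\xi\|\in v_\xi$ a.e. Put $w_\xi=\{Z\subseteq\xi:\|\tau\in Z\|\in v_\xi\}$. For $Z\subseteq\kappa$,
$$Z\in W\iff\|\tau\in Z\|\in u\iff\forall^W\xi\ \ Z\cap\xi\in w_\xi.$$
Thus $W=[\xi\mapsto w_\xi]_W\in M_W$, which is impossible.

By symmetry, $\|\tau=\tau'\|\in u$. So the elements $\|\tau=\xi\|$ are witnesses for both approaches, and (c) applies. ∎

The proof of (d) is the familiar argument that the Mitchell and Ketonen orders are irreflexive.

**Lemma 2.** *Suppose $\mathbb P$ has the strong Příkrý property and $U=G_1$ is a point. Then $(G_a)_{a\in A}$ is a $U_A$-approach to $U$ for every maximal antichain $A\subseteq\mathbb P$, and $N(U)=\bigcap_{A\subseteq\mathbb P}M_A$.*

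*Proof.* By (1), for the first claim we need only show that almost every $G_a$ is countably complete. Otherwise choose, for almost every $a$, elements $c_{a,n}\le a$ of $G_a$ with $\bigwedge_nc_{a,n}=0$. The elements $\bigvee_ac_{a,n}$, for $n<\omega$, lie in $U$ and have meet $0$, a contradiction.

The first claim gives $N(U)\subseteq\bigcap_AM_A$. The reverse inclusion follows from Lemma 1(b) and the density of $\mathbb P$. ∎

The hypothesis of the next lemma says that $f$ is a *uniform representation* of $x$ in the sense of [F2]. The descriptions of $V^{\mathbb B}/U$ in [FH] and [F2] also require the representation to be continuous. The lemma shows that this requirement can be dropped.

**Lemma 3.** *Let $U$ be a point, $x\subseteq\check V_U$ and $f:\mathbb P\to V$. Suppose that whenever $A\subseteq\mathbb P$ is a maximal antichain and each $a\in A$ forces a name $\tau$ to equal a ground model set $h(a)$,*
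$$[\tau]_U\in x\iff\forall^{U_A}a\ \ h(a)\in f(a).$$
*Then $x\in V^{\mathbb B}/U$.*

*Proof.* Let $\dot x=\{(\check y,p):\forall q\le p\ \ y\in f(q)\}$, where $p,q$ range over $\mathbb P$. For each $y$, let $E_y$ be the set of $q$ that decide $\check y\in\dot x$, and do so positively exactly when $y\in f(q)$.

The set $E_y$ is dense. Given $p$, any $p'\le p$ with $(\check y,p')\in\dot x$ lies in $E_y$. If there is no such $p'$, then $p\Vdash\check y\notin\dot x$ and some $q\le p$ has $y\notin f(q)$. This $q$ lies in $E_y$.

Let $\tau$ be a name for a ground model set. Choose a maximal antichain $A\subseteq\mathbb P$ such that each $a\in A$ decides the value $h(a)$ of $\tau$ and lies in $E_{h(a)}$. Then
$$[\tau]_U\in[\dot x]_U\iff\forall^{U_A}a\ \ h(a)\in f(a)\iff[\tau]_U\in x.$$
Since $[\dot x]_U\subseteq\check V_U$, we get $x=[\dot x]_U$. ∎

**Proposition 4.** *Under the hypotheses of Lemma 2, (BD) holds if and only if for every set of ordinals $x\in N(U)$ there is a single $F:\mathbb P\to V$ with $[F{\restriction}A]_{U_A}=x$ for all maximal antichains $A\subseteq\mathbb P$.*

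*Proof.* In both directions, functions are given the value $\emptyset$ where $G_p$ is not a point. If $x=[\tau]_U$, then $F(p)=[\tau]_{G_p}$ works, by Lemma 1(a).

Conversely, given $x$ and $F$, put $f(p)=\{y:[\check y]_{G_p}\in F(p)\}$. This is a set because $y\mapsto[\check y]_{G_p}$ is injective. For $A,h,\tau$ as in Lemma 3, we have $[\tau]_U=[a\mapsto[\tau]_{G_a}]_{U_A}$, and $[\tau]_{G_a}\in F(a)$ iff $h(a)\in f(a)$. So Lemma 3 applies, and $x\in V^{\mathbb B}/U$.

Suppose now that $y\in N(U)\setminus V^{\mathbb B}/U$ has minimal rank. Then $y\subseteq V^{\mathbb B}/U$, so $y\subseteq\operatorname{ran}(e)$ for some function $e\in V^{\mathbb B}/U$ with ordinal domain. Every $M_A$ contains $e$ and $y$, so $e^{-1}[y]\in N(U)$. Hence $e^{-1}[y]$ lies in $V^{\mathbb B}/U$, and so does $y$, a contradiction. ∎

## 3. Proof of Theorem A

We use a recursive form of (2). Suppose sets $\mathcal F_t$ of normal measures are assigned to finite sets $t$ of ordinals. An *iteration from $t$* of length $0$ is the principal ultrafilter at $t$. One of length $n+1$ is an ultrafilter $\lim_\mu W_\xi$, where $\mu\in\mathcal F_t$, $t\subseteq\kappa_\mu$, and almost every $W_\xi$ is an iteration of length $n$ from $t+\xi$. The $W_\xi$ concentrate on disjoint sets, so (3) applies. When all $\mathcal F_t$ equal $\mathcal F$, we speak of $\mathcal F$-iterations from $t$.

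Fix pairwise disjoint $Y_\mu\in\mu$ for $\mu\in\mathcal F$.

**Step 1: a tree of points.** We build a tree $T$ of finite sets of ordinals, ordered by end-extension, together with points $u_t$ for $t\in T$. Let $u_\emptyset=U$.

Given $u_t$, let $\mathcal F_t$ be the set of $\mu\in\mathcal F$ such that $t\subseteq\kappa_\mu$ and $u_t$ has a $\mu$-approach. For each $\mu\in\mathcal F_t$ choose such an approach $(u_{t+\xi}:\xi\in Y_{t,\mu})$. Here $Y_{t,\mu}\in\mu$ is a subset of $Y_\mu$ lying above $t$, on which witnesses are defined. These sets $t+\xi$ are the immediate successors of $t$. Iterations for the assignment $t\mapsto\mathcal F_t$ are said to be *along $T$*.

Since approaches compose, every iteration $W$ along $T$ from $\emptyset$ makes $(u_t)$ a $W$-approach to $U$. Hence
$$N(U)\subseteq M_W\quad\text{for all such }W. \tag{4}$$

*Claim.* If $W$ is an $\mathcal F$-iteration from $t\in T$ and $(v_r)$ is a $W$-approach to $u_t$, then $W$ is along $T$ and $v_r=u_r$ a.e.

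We use induction on the length, the case of length $0$ being trivial. Write $W=\lim_\mu W_\xi$ and put $v^\xi=\lim_{W_\xi}v_r$. The point $v^\xi$ contains the join of the witnesses indexed by end-extensions of $t+\xi$. These joins are pairwise disjoint, so $(v^\xi)$ is a $\mu$-approach to $u_t$. Thus $\mu\in\mathcal F_t$, and $v^\xi=u_{t+\xi}$ a.e. by Lemma 1(d). Now apply the induction hypothesis to the $W_\xi$.

**Step 2: recovering $t$ from $u_t$.** Call an ordinal $\xi$ *good* if the following hold for all $r,t\in T$ with $r,t\subseteq\xi$ and $t+\xi\in T$:

- $u_{t+\xi}\ne u_r$;
- if $r+\xi\in T$ and $u_{r+\xi}=u_{t+\xi}$, then $u_r=u_t$.

For each $\mu\in\mathcal F$, almost every $\xi$ is good. By normality it suffices to check this for fixed $r,t\subseteq\kappa_\mu$. If $\mu\notin\mathcal F_t$, then by separation no $\xi\in Y_\mu$ gives a successor of $t$, and there is nothing to prove. If $\mu\in\mathcal F_t$, then $\xi\mapsto u_{t+\xi}$ is injective on $Y_{t,\mu}$, which gives the first clause. If the premise of the second clause holds a.e., then $\mu\in\mathcal F_r$ by separation, and taking $\mu$-limits gives $u_r=u_t$.

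Let $T'$ be the set of nodes all of whose elements are good. Every iteration along $T$ from $\emptyset$ concentrates on $T'$.

The map $t\mapsto u_t$ is injective on $T'$. Indeed, take a counterexample $r\neq t$ with $|r|+|t|$ minimal. By the first clause, both sets are nonempty and have the same maximum. By the second, deleting this maximum gives a smaller counterexample.

**Step 3: gluing.** For $t\in T$, let $N_t$ be the intersection of the $M_W$ over all iterations $W$ along $T$ from $t$.

If $\mu\in\mathcal F_t$ and $[f]_\mu\in N_t$, then $f(\xi)\in N_{t+\xi}$ a.e. Otherwise choose iterations $W_\xi$ along $T$ from $t+\xi$ with $f(\xi)\notin M_{W_\xi}$. By countable completeness their length is a.e. constant, so $W=\lim_\mu W_\xi$ is an iteration from $t$. By (3), $[f]_\mu\notin M_W$, a contradiction.

Now let $x\in N(U)$. By (4), $x\in N_\emptyset$. Define $F_0(t)\in N_t$ by recursion, starting with $F_0(\emptyset)=x$. For each $\mu\in\mathcal F_t$, choose values $F_0(t+\xi)\in N_{t+\xi}$, for $\xi\in Y_{t,\mu}$, such that
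$$F_0(t)=[\xi\mapsto F_0(t+\xi)]_\mu.$$
Such values exist by the previous paragraph. The choices do not conflict, since the sets $Y_{t,\mu}$ are disjoint. By (3) and induction on length, $[F_0]_W=F_0(t)$ for every iteration $W$ along $T$ from $t$.

Put $F(p)=F_0(t)$ if $G_p=u_t$ with $t\in T'$, and $F(p)=\emptyset$ if there is no such $t$. This is well defined by Step 2.

Let $A\subseteq\mathbb P$ be a maximal antichain, and let $t\mapsto a_t$ be an isomorphism of an $\mathcal F$-iteration $W$ with $U_A$. By Lemma 2, $(G_{a_t})$ is a $W$-approach to $U$. By the Claim, $W$ is along $T$ and $G_{a_t}=u_t$ a.e. Therefore
$$[F{\restriction}A]_{U_A}=[F_0]_W=x.$$
Proposition 4 gives (BD). ∎

## 4. Stem forcings

We verify the strong Příkrý property for all our examples at once. The following topology is modelled on the well-known ultrafilter topologies on finite sequences.

Let $S$ be a set. Suppose each $s\in S$ is assigned a set of countably complete ultrafilters on $S$, called the *steps at $s$*. A set $O\subseteq S$ is *open* if it belongs to every step at each of its elements. The system is *confluent* if, for distinct steps $\sigma,\rho$ at the same element, there are steps $\rho_t,\sigma_t$ at $t$ (for $\sigma$-almost every and $\rho$-almost every $t$, respectively) with
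$$\lim\nolimits_\sigma\rho_t=\lim\nolimits_\rho\sigma_t.$$

**Lemma 5.** *In a confluent system, the closure of an open set is open. Hence the clopen sets form a complete Boolean algebra $\mathbb B(S)$. Each $u_s=\{b\in\mathbb B(S):s\in b\}$ is a point, and $u_s=\lim_\sigma u_t$ for every step $\sigma$ at $s$.*

*Proof.* For open $O$, let $O'$ be $O$ together with all $s$ such that $O$ belongs to some step at $s$. We show that $O'$ is open. Suppose $O\in\sigma$ for a step $\sigma$ at $s$, and let $\rho\ne\sigma$ be another step at $s$. Since $O$ is open, $O\in\lim_\sigma\rho_t=\lim_\rho\sigma_t$. Thus $O'\in\rho$.

Iterating $O\mapsto O'$ transfinitely, with unions at limits, reaches the closure of $O$. The closure is therefore open.

Countable intersections of clopen sets are clopen, so $u_s$ is countably complete. The last assertion follows from the definition of an open set. ∎

Now let $S\subseteq[\Omega]^{<\omega}$ be closed under subsets, where $\Omega$ is an ordinal. For $s\in S$, let $\mathcal U_s$ be a set of normal measures $\mu$ such that $\forall^\mu\xi\ s+\xi\in S$. The steps at $s$ are their images under $\xi\mapsto s+\xi$. Call $X\subseteq\Omega$ *$s$-large* if $X\cap\kappa_\mu\in\mu$ for all $\mu\in\mathcal U_s$.

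A *stem forcing* is a poset $\mathbb P$ with a greatest element and a surjection $\mathrm{st}:\mathbb P\to S$, such that stems grow under extension and the following hold. We write $[p]=\{\mathrm{st}(q):q\le p\}$.

- **(S1)** The steps are confluent.
- **(S2)** If $\mu\in\mathcal U_s$, $s\subseteq t$ and $\forall^\mu\xi\ t+\xi\in S$, then $\mu\in\mathcal U_t$.
- **(S3)** Each $[p]$ is open, and conditions with the same stem have a common extension with that stem.
- **(S4)** If $X$ is $s$-large, then some $p$ with stem $s$ satisfies $t\subseteq s\cup X$ for all $t\in[p]$.

An iteration is *along $S$* if it is an iteration for the assignment $t\mapsto\mathcal U_\emptyset\cap\mathcal U_t$.

**Generalized Příkrý forcing** [F1]. Let $\mu_i$ be normal on $\kappa_i$ for $i<\alpha$, where $\sup_{j<i}\kappa_j<\kappa_i$. Let $1\le\eta_i\le\omega$ and $I_i=[\sup_{j<i}\kappa_j,\kappa_i)$. The stems are the finite $s\subseteq\bigcup_iI_i$ with $|s\cap I_i|\le\eta_i$ for all $i$, and
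$$\mathcal U_s=\{\mu_i:|s\cap I_i|<\eta_i\}.$$
A condition consists of a stem $s$ and, for each $\mu_i\in\mathcal U_s$, a set $X_i\in\mu_i$ lying above $s\cap I_i$. An extension adds finitely many ordinals from the sets $X_i\cap I_i$ and shrinks the $X_i$.

Normal measures on different cardinals commute, which gives (S1). Clauses (S2)–(S4) are immediate.

**The forcing $\mathbb P(\vec\mu,D)$.** Let $\mu(\kappa,\beta)$, for $\beta<o(\kappa)$, be normal measures on $\kappa$ forming a *coherent sequence*. This means that the ultrapower embedding $i$ of $\mu(\kappa,\beta)$ satisfies $i(o)(\kappa)=\beta$ and $i(\vec\mu)(\kappa,\gamma)=\mu(\kappa,\gamma)$ for $\gamma<\beta$.

Let $D$ be a set of cardinals of positive order. Put $\Omega=\sup D$, $S=[\Omega]^{<\omega}$ and
$$\mathcal U_s=\{\mu(\kappa,\beta):\kappa\in D\cup s,\ \beta<o(\kappa)\}.$$
The conditions are the pairs $(s,X)$ with $X$ $s$-large, ordered by
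$$(t,Y)\le(s,X)\iff s\subseteq t\subseteq s\cup X\ \text{ and }\ Y\subseteq X.$$
For $D=\{\kappa\}$, the usual Magidor forcing of a coherent sequence, due to Mitchell (see [Gi, §5]), is a dense suborder.

Clauses (S2) and (S4) are clear. If $X$ is $t$-large and $\mu\in\mathcal U_t$, then by coherence $X$ is $(t+\xi)$-large for $\mu$-almost every $\xi$. This gives (S3).

For (S1), measures on different cardinals commute. If $\gamma<\beta<o(\kappa)$ and $g$ represents $\gamma$ modulo $\mu(\kappa,\beta)$, then
$$\forall^{\mu(\kappa,\gamma)}\zeta\ \forall^{\mu(\kappa,\beta)}\xi\ R(\zeta,\xi)\iff\forall^{\mu(\kappa,\beta)}\xi\ \forall^{\mu(\xi,g(\xi))}\zeta\ R(\zeta,\xi). \tag{5}$$
Indeed, both sides say that $\{\zeta<\kappa:i(R)(\zeta,\kappa)\}\in\mu(\kappa,\gamma)$, where $i$ is the embedding of $\mu(\kappa,\beta)$.

**Proposition 6.** *The separative quotient of a stem forcing has completion $\mathbb B(S)$. It has the strong Příkrý property for stem-preserving extension, with $G_p=u_{\mathrm{st}(p)}$ and $U=u_\emptyset$. For every maximal antichain $A\subseteq\mathbb P$, the stem map is an isomorphism of $U_A$ with an iteration along $S$ from $\emptyset$.*

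*Proof.* We first prove a diagonalization principle.

($*$) Let $s\in O\subseteq S$. Suppose that $\forall^\mu\xi\ t+\xi\in O$ whenever $s\subseteq t\in O$, $\mu\in\mathcal U_s\cap\mathcal U_t$ and $t\setminus s\subseteq\kappa_\mu$. Then there is an $s$-large $X$ such that $O$ contains every $t\in S$ with $s\subseteq t\subseteq s\cup X$.

Let $X$ be the set of $\xi<\Omega$ such that, for every finite $r\subseteq\xi$,
$$s\cup r\in O\ \text{ and }\ (s\cup r)+\xi\in S\quad\Longrightarrow\quad(s\cup r)+\xi\in O.$$
For $\mu\in\mathcal U_s$ and fixed $r\subseteq\kappa_\mu$, this implication holds $\mu$-a.e., by (S2) and the hypothesis. By normality, $X$ is $s$-large. Adding the elements of $t\setminus s$ in increasing order proves ($*$).

By ($*$), (S3) and (S4), the sets $[p]$ with $\mathrm{st}(p)=s$ form a neighbourhood base at $s$. By (S3), $p$ and $q$ are compatible iff $[p]\cap[q]\ne\emptyset$. By Lemma 5, disjoint open sets have disjoint closures. So $p\mapsto\overline{[p]}$ identifies the separative quotient with a dense subset of $\mathbb B(S)$.

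Each set $\{t:\xi\in t\}$ is clopen, so $\mathrm{st}(p)$ is the $\subseteq$-least element of $\overline{[p]}$. Stems are therefore well defined in the quotient, and they grow under extension there. The stem-preserving extensions of $p$ form a base for $u_{\mathrm{st}(p)}$. These two facts give the first three clauses of the strong Příkrý property.

Let $A$ be a maximal antichain. Its members have distinct stems. Let $O$ be the set of $t\in S$ from which no iteration along $S$ concentrates on $\mathrm{st}[A]$. Iterations of length $0$ show that $O\cap\mathrm{st}[A]=\emptyset$.

Suppose $\emptyset\in O$. The hypothesis of ($*$) holds for $s=\emptyset$, since otherwise we could sum iterations of a common length from the nodes $t+\xi$ and conclude that $t\notin O$. Take $X$ from ($*$), and a corresponding $p$ from (S4). Some $a\in A$ is compatible with $p$. Then $\mathrm{st}(a)\subseteq X$, so $\mathrm{st}(a)\in O$, a contradiction.

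Thus some iteration $W$ along $S$ from $\emptyset$ concentrates on $\mathrm{st}[A]$. By Lemma 5 and induction, $U=\lim_Wu_t$. For $Z\subseteq A$ and $a\in A$, we have $\bigvee Z\in u_{\mathrm{st}(a)}$ iff $a\in Z$. So the stem map carries $U_A$ to $W$, and (1) follows. ∎

**Proof of Theorem B.** The measures $\mu_i$ are separated by the intervals $I_i$. Proposition 6 and Theorem A give (BD). The Boolean form follows from Proposition 9 below. ∎

## 5. Proof of Theorem C

Proposition 6 gives the first assertion. Together with Theorem A, it gives 2 ⇒ 1.

### 3 ⇒ 2

We show by induction on $\theta$ that there are pairwise disjoint clubs $E_\kappa\subseteq\kappa$, for $\kappa\in D\cap(\theta+1)$. Only limit $\theta$ need an argument.

There is a closed unbounded $E\subseteq\theta$ with $0\in E$ and $E\cap D=\emptyset$. For regular uncountable $\theta$ this is the hypothesis, and for $\theta=\omega$ it is trivial. For singular $\theta$, take $0$ together with a continuous cofinal sequence of length $\operatorname{cf}\theta$, lying above $\operatorname{cf}\theta$, whose non-limit terms are successor ordinals. Its limit terms are singular.

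Each $\kappa\in D\cap\theta$ lies between consecutive elements $\alpha<\alpha'$ of $E$. Take its club from the family for $\alpha'$ and remove $\alpha+1$. If $\theta\in D$, put $E_\theta=E$. This completes the induction.

It remains to separate the measures on a single $\kappa\in D$. List them without repetition as $\nu_i$, for $i<\lambda\le\kappa$. For $i\ne k$ choose $Z_{ik}\in\nu_i$ with $Z_{ik}\cap Z_{ki}=\emptyset$. The sets
$$\{\xi\in E_\kappa:\ \xi>i\ \text{ and }\ \xi\in Z_{ik}\text{ for all }k\in(\lambda\cap\xi)\setminus\{i\}\}\in\nu_i$$
are pairwise disjoint.

### 1 ⇒ 3

For all $\kappa$ and all $\beta<\min(o(\kappa),\kappa^+)$, fix a surjection $e^{\kappa,\beta}:\kappa\to\beta+1$. Let $e^{\kappa,\beta}_\xi$ be the increasing enumeration of $e^{\kappa,\beta}[\xi]$. If $i$ is the embedding of any normal measure on $\kappa$, then $\xi\mapsto e^{\kappa,\beta}_\xi$ represents $i{\restriction}(\beta+1)$.

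**Lemma 7.** *Suppose $\kappa\in D$, $D\cap\kappa$ is nonstationary in $\kappa$, $\beta<o(\kappa)$ and $\beta\le\kappa^+$. Then for every finite $s\subseteq\kappa$, the family $(u_{s+\xi})$ is a $\mu(\kappa,\beta)$-approach to $u_s$.*

*Proof.* By Lemma 5 we only need witnesses. If $\beta<\kappa^+$, let $Z=\{\xi<\kappa:o(\xi)+1=\operatorname{dom}e^{\kappa,\beta}_\xi\}$. If $\beta=\kappa^+$, let $Z=\{\xi<\kappa:o(\xi)=\xi^+\}$. In either case, $Z\in\mu(\kappa,\gamma)$ iff $\gamma=\beta$.

Let $E\subseteq\kappa$ be a club disjoint from $D\cup s$. By coherence,
$$Y=\{\xi\in Z\cap E:\ Z\cap\xi\notin\mu(\xi,\gamma)\text{ for all }\gamma<o(\xi)\}\in\mu(\kappa,\beta).$$
For $\xi\in Y$, the set $Y\cap\xi$ is bounded below each member of $D\cup s$ of positive order. Hence $p_\xi=(s+\xi,\ \Omega\setminus(Y\cap\xi))$ is a condition. If $\zeta<\xi$ are in $Y$, no extension of $p_\xi$ has $\zeta$ in its stem. So the $p_\xi$ are pairwise incompatible. ∎

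Let $D_0$ be the set of $\kappa\in D$ such that $D\cap\kappa$ is nonstationary in $\kappa$ and $o(\kappa)\le\kappa^+$. Let $L_0=\{(\kappa,\beta):\kappa\in D_0,\ \beta<o(\kappa)\}$.

**Lemma 8.** *If (BD) holds, then $\{\mu(\kappa,\beta):(\kappa,\beta)\in L_0\}$ is separated.*

*Proof.* We build a second system, in which each ordinal added to a stem carries a label recording the measure that added it. Its generic object lies in $N(U)$, and a $\mathbb B$-name for that object separates the measures.

*The labelled system.* Fix an infinite $L\supseteq L_0$ with $|L|>|L_0|$. A *label* for $\xi<\Omega$ is either a blank symbol $*$ or, provided $o(\xi)<\xi^+$, a function $o(\xi)+1\to L$. Let $S^*$ be the set of finite partial functions on $\Omega$ that assign labels to ordinals.

For $\kappa\in D_0$, let $z_\kappa$ be the function $\beta\mapsto(\kappa,\beta)$ on $o(\kappa)$. For $\kappa\in D\setminus D_0$, let $z_\kappa=*$. Given $s\in S^*$ and $\kappa\in D\cup\operatorname{dom}s$, the *source* at $\kappa$ is $s(\kappa)$ if this is defined, and $z_\kappa$ otherwise.

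Let $z$ be the source at $\kappa$, and let $\beta<o(\kappa)$. The step $(\kappa,\beta)$ at $s$ is the image of $\mu(\kappa,\beta)$ under the map that adds $\xi$ with label $z\circ e^{\kappa,\beta}_\xi$, or with label $*$ if $z=*$. If $z\ne*$, then $\beta<\kappa^+$, and $z\circ e^{\kappa,\beta}_\xi$ is a label for almost every $\xi$.

*Confluence.* Steps at different cardinals commute, since each a.e. leaves the other's source unchanged. For $\gamma<\beta<o(\kappa)$, consider the two ways of adding $\zeta$ and $\xi$ described by the two sides of (5). They give $\xi$ the same label. We must check that they a.e. give $\zeta$ the same label, which is clear if $z=*$.

Otherwise, compute in the ultrapower by $\mu(\kappa,\beta)$, with embedding $i$. There $\xi$ becomes $\kappa$, with label $i\circ z{\restriction}(\beta+1)$. The left side of (5) gives $\zeta<\kappa$ the label
$$i(z\circ e^{\kappa,\gamma}_\zeta)=i\circ z\circ e^{\kappa,\gamma}_\zeta.$$
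The right side gives it $i\circ z\circ e'_\zeta$, where $e':\kappa\to\gamma+1$ is the surjection chosen by the ultrapower. These agree on the club of $\zeta$ with $e'[\zeta]=e^{\kappa,\gamma}[\zeta]$.

*An element of $N(U)$.* Lemma 5 now gives points $u^*_s$ on $\mathbb B(S^*)$. Write $j_s(y)=[\check y]_{u^*_s}$. Let $\dot C$ be the name for a set of labelled ordinals such that $\|\check a\in\dot C\|$ is the clopen set $\{s:a\in s\}$. Put $x_s=[\dot C]_{u^*_s}$. Then
$$j_s(a)\in x_s\iff a\in s. \tag{6}$$

The map $\operatorname{dom}:S^*\to S$ carries the steps at $s$ onto the steps at $\operatorname{dom}s$, so it is continuous.

Let $A\subseteq\mathbb P$ be a maximal antichain, and let $W$ be the iteration given by Proposition 6. Following the same steps in $S^*$ assigns to almost every $t$ some $t^*\in S^*$ with domain $t$, and $u^*_\emptyset=\lim_Wu^*_{t^*}$. The preimages of the members of $A$ under $\operatorname{dom}$ witness that this is an approach. By Lemma 1(a), $x_\emptyset\in M_W=M_A$.

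As $A$ was arbitrary, (BD) gives a $\mathbb B$-name $\tau$ with $x_\emptyset=[\tau]_U$.

*Separation.* For $(\kappa,\beta)\in L_0$, let $s^{\kappa,\beta}_\xi=\{(\xi,z_\kappa\circ e^{\kappa,\beta}_\xi)\}$. By Lemma 7, $(u_{\{\xi\}})$ is a $\mu(\kappa,\beta)$-approach to $U$. Taking preimages of its witnesses, $(u^*_{s^{\kappa,\beta}_\xi})$ is a $\mu(\kappa,\beta)$-approach to $u^*_\emptyset$. Applying Lemma 1(a) to both, we find $Y_{\kappa,\beta}\in\mu(\kappa,\beta)$ on which $s^{\kappa,\beta}_\xi\in S^*$ and
$$[\tau]_{u_{\{\xi\}}}=x_{s^{\kappa,\beta}_\xi}.$$
Shrink it so that $\beta\in e^{\kappa,\beta}[\xi]$ for all its elements. The last value of the label of $\xi$ is then $(\kappa,\beta)$.

Suppose $\xi\in Y_{\kappa,\beta}\cap Y_{\kappa',\beta'}$, and write the two labelled stems as $s=\{(\xi,w)\}$ and $s'=\{(\xi,w')\}$. Then $x_s=x_{s'}$. The labels $w,w'$ are injective and have the same domain, and their values have first coordinate above $\xi$. By the choice of $L$, there is a permutation $\rho$ of $L$ with $\rho\circ w=w'$ that fixes every $(\delta,\gamma)\in L_0$ with $\delta\le\xi$.

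Define a permutation of $S^*$ by composing with $\rho$ the nonblank labels of all ordinals $\le\xi$. It carries steps to steps. At a cardinal $\le\xi$, it transforms the source and the new label in the same way. At a cardinal $>\xi$, it fixes the source, and the new ordinal is a.e. above $\xi$.

We obtain an automorphism of $\mathbb B(S^*)$ sending $u^*_s$ to $u^*_{s'}$. The induced isomorphism of the two transitive Boolean models is the identity and respects check names, so $j_s=j_{s'}$. By (6), $s=s'$. Comparing the last values of $w$ and $w'$ gives $(\kappa,\beta)=(\kappa',\beta')$. ∎

Now suppose that clause 3 fails. We show that (BD) fails. At least one of the following cases occurs.

**Case 1: $o(\kappa)<\kappa^+$ for every $\kappa\in D$ with $D\cap\kappa$ nonstationary.** Then there is a least regular uncountable $\theta$ in which $D\cap\theta$ is stationary, and $D\cap\theta\subseteq D_0$. For any choice of sets $Y_\kappa\in\mu(\kappa,0)$, Fodor's lemma makes $\kappa\mapsto\min Y_\kappa$ constant on a stationary set. So these measures are not separated, and Lemma 8 applies.

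**Case 2: some $\kappa\in D$ with $D\cap\kappa$ nonstationary has $o(\kappa)=\kappa^+$.** There are not $\kappa^+$ pairwise disjoint nonempty subsets of $\kappa$, so Lemma 8 applies again.

**Case 3: some $\kappa\in D$ with $D\cap\kappa$ nonstationary has $o(\kappa)>\kappa^+$.** Let $\mu=\mu(\kappa,\kappa^+)$. By Lemma 7, $(u_{\{\xi\}})$ is a $\mu$-approach to $U$, say with witnesses $b_\xi$. For almost every $\xi$, we have $o(\xi)=\xi^+$ and $D\cap\xi$ is nonstationary in $\xi$. By Case 2, (BD) fails for $\mathbb P(\vec\mu,D\cup\{\xi\})$.

The map $t\mapsto t+\xi$ is a homeomorphism from the clopen set $\{t:\xi\notin t\}$ in the space for $D\cup\{\xi\}$ onto the clopen set $\{t:\xi\in t\}$ in the space for $D$. Both $V^{\mathbb B}/u$ and $N(u)$ are unchanged when $\mathbb B$ is restricted below a member of $u$. So we can choose
$$x_\xi\in N(u_{\{\xi\}})\setminus V^{\mathbb B}/u_{\{\xi\}}.$$
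By Lemma 1(a), $x=[\xi\mapsto x_\xi]_\mu$ is not in $V^{\mathbb B}/U$.

Let $A\subseteq\mathbb P$ be a maximal antichain as in Lemma 1(b) for the $b_\xi$. Put $W_\xi=(u_{\{\xi\}})_A$ and $v_\xi=\lim_{W_\xi}G_a$. Then $b_\xi\in v_\xi$, and $\lim_\mu v_\xi=\lim_{U_A}G_a=U$. By Lemma 1(c), $v_\xi=u_{\{\xi\}}$ a.e. For these $\xi$, the family $(G_a)$ is a $W_\xi$-approach to $u_{\{\xi\}}$, so $x_\xi\in M_{W_\xi}$. By Lemma 1(b), $x\in M_A$.

Every maximal antichain $A'\subseteq\mathbb P$ has such a refinement $A$, and $M_A\subseteq M_{A'}$ by Lemmas 1(b) and 2. Hence $x\in N(U)$, and (BD) fails. ∎

## 6. Proof of Theorem D

(a) Let $\theta$ be the least such cardinal, and let $D$ be the set of measurables below $\theta$. For $\kappa\in D$, put $o(\kappa)=1$ and let $\mu(\kappa,0)$ be a normal measure concentrating on nonmeasurables. Put $o=0$ elsewhere. This sequence is coherent, and by Theorem C the forcing $\mathbb P(\vec\mu,D)$ is as required for (BD). The Boolean form fails as well, by Proposition 9.

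(b) We use two theorems of Goldberg, both under UA.

- The Mitchell order linearly orders the normal measures on each cardinal [G1].
- If there is no $\mu$-measurable cardinal, then every ultrapower embedding by a countably complete ultrafilter is a finite iteration of normal measures, each belonging to the model to which it is applied [G2, Theorem 5.3.19].

Here a cardinal is *$\mu$-measurable* if it is the critical point of an embedding $V\to M$ whose derived normal measure belongs to $M$. That measure then concentrates on measurables.

By our hypothesis, no normal measure concentrates on measurables. So there is no $\mu$-measurable cardinal, and by linearity each measurable carries exactly one normal measure. By the implication 3 ⇒ 2 of Theorem C, every set of normal measures is separated.

Let $A\subseteq\mathbb P$ be a maximal antichain, and write the embedding of $U_A$ as a finite iteration of normal measures. Consecutive critical points $\kappa,\kappa'$ are distinct, since $\kappa$ is not measurable in the ultrapower taken at $\kappa$. If $\kappa'<\kappa$, the two measures belong to the same model and commute. Exchanging the two steps transposes their critical points and leaves the composite embedding unchanged. After finitely many exchanges, the critical points increase.

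The set of critical points now generates the final model. Its derived ultrafilter therefore is isomorphic to $U_A$, and it has the form (2). Let $\mathcal F$ be the set of measures that occur in these representations as $A$ varies, and apply Theorem A. ∎

## 7. Antichains of the Boolean algebra

**Proposition 9.** *The equation $\bigcap_{A\subseteq\mathbb B}M_A=\bigcap_{A\subseteq\mathbb P}M_A$ holds for every generalized Příkrý forcing, for $\mathbb P(\vec\mu,D)$ under clause 3 of Theorem C, and for the forcing in the proof of Theorem D(a).*

*Proof.* In each case, every iteration $W$ along $S$ from $\emptyset$ has the following two properties.

*First, $N(U)\subseteq M_W$.* Since approaches compose, it suffices that each single step gives an approach. For $\mathbb P(\vec\mu,D)$ this is Lemma 7. For generalized Příkrý forcing, conditions with stems $s+\xi$, for distinct $\xi\in I_i$ above $s$, are incompatible.

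*Second, the measures used in $W$ form a separated set.* This needs an argument only for the example of D(a). There, by induction on length, $W$ uses fewer than $\theta$ measures. They live on a bounded part of $D$, so they are separated by the minimality of $\theta$ and the implication 3 ⇒ 2.

Now let $A\subseteq\mathbb B$ be a maximal antichain. We show that $N(U)\subseteq M_A$. By refining $A$ in $\mathbb P$ and using Proposition 6, we see that $U_A$ is the image of some such $W$ under a function. Let $i:V\to M_W$ be the ultrapower embedding, and write
$$[\mathrm{id}]_W=\Lambda=\{\lambda_0<\dots<\lambda_{n-1}\},\qquad H(y)=\{i(g)(y):g\in V\}.$$
Then $M_A$ is the transitive collapse of $H(z)$ for some $z\in M_W$. By normality and the completeness of the later measures, every ordinal below $\lambda_k$ lies in $H(\Lambda\cap\lambda_k)$.

We use the usual least-parameter argument. Well-order the finite sets of ordinals by $a'\prec a$ iff $\max(a\triangle a')\in a$. For $y\in M_W$, let $a_y$ be the least subset of $\Lambda$ with $y\in H(a_y)$, say $y=i(g)(a_y)$.

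Suppose $i(g)(a')=y$ for some $a'\prec a_y$, and let $\lambda_k=\max(a_y\triangle a')$. Put
$$a''=(\Lambda\cap\lambda_k)\cup\{\lambda\in a_y:\lambda>\lambda_k\}.$$
Then $a'$, and hence $y$, lies in $H(a'')$. But $a''\prec a_y$, a contradiction. So $a_y$ is the least finite set of ordinals that $i(g)$ sends to $y$, and therefore $a_y\in H(y)$.

Put $c=\Lambda\cap H(z)$. Since $a_z\subseteq c$, we have $H(c)=H(z)$. For $\lambda_k\in c$, let $m_k\in M_W$ be represented by the measure used at coordinate $k$ in (2). By separation, $m_k\in H(\lambda_k)\subseteq H(z)$. Also $m_k\in H(\Lambda\cap\lambda_k)$. Hence $a_{m_k}\subseteq c\cap\lambda_k$.

Thus the measure used at each coordinate of $c$ depends, a.e., only on earlier coordinates of $c$. Let $W'$ be the projection of $W$ to the coordinates of $c$. When (2) is used to compute $W'$, the other quantifiers are vacuous, so $W'$ again has the form (2). It concentrates on $S$, so it is along $S$ by (S2). By the first property,
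$$N(U)\subseteq M_{W'}=M_A.\qquad∎$$
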